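# Exact Extensive-Form Correlation in Turn-Taking Stochastic Games, With and Without Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

For acyclic two-player turn-taking stochastic games, Zhang, Cheng and Conitzer compute a Stackelberg extensive-form correlated equilibrium (SEFCE) in weakly polynomial time. They also approximate an optimal extensive-form correlated equilibrium (EFCE). We strengthen both results.

(1) For SEFCE we remove the acyclicity assumption. In every stopping game, including discounted games with the discount factor written in binary, an exact SEFCE can be computed in polynomial time after solving one zero-sum game. The two problems are therefore polynomial-time equivalent. For acyclic games, and for any fixed discount factor, the entire computation is strongly polynomial.

(2) In acyclic games with $n$ states and $m$ actions, we compute an exactly optimal EFCE with $O(n^4m^3)$ arithmetic operations.

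Two lower bounds limit further extensions of the second result. In the bit model the problem is equivalent to PosSLP. With cycles it is NP-hard for every fixed discount factor, even if exponentially small incentive violations are allowed.

## 1 Introduction

Correlation and commitment are the two standard ways to make optimal equilibria computable. In two-player normal-form games, either one reduces the problem to linear programming. For dynamic games, von Stengel and Forges [vSF08] introduced extensive-form correlation, in which a mediator discloses each recommendation only when it is needed. This leads to the notions of EFCE and, when one player can commit, SEFCE.

Most algorithms for these notions take a game tree as input. A stochastic game is given by a state graph, which can be exponentially smaller, and its optimal equilibria may still depend on the history of play. Zhang, Cheng and Conitzer [ZCC23] overcame this difficulty for two players who take turns on an acyclic graph. They compute an SEFCE in time polynomial in the size of the graph and the bit length of the data. They also compute an $\varepsilon$-optimal $\varepsilon$-EFCE with $\mathrm{poly}(n,m,\log(1/\varepsilon))$ arithmetic operations.

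Their method leaves two gaps. First, it processes states from last to first, and many interactions have no last state. A provider and a customer, for instance, may deal with each other indefinitely under a discount factor $\gamma$. Unrolling such a game gives only an approximation, at a cost that grows with $1/(1-\gamma)$. Second, the method relies on numerical binary search. This makes the SEFCE algorithm only weakly polynomial and the EFCE algorithm inexact. This paper addresses both gaps.

### 1.1 Our Results

All games below have two players who take turns. A game is *stopping* if play ends with probability one whatever the players do. Acyclic games and discounted games are special cases.

- **SEFCE with cycles (Theorem 2).** In a stopping game, an exact SEFCE can be computed in polynomial time from the follower's zero-sum values. Conversely, computing SEFCE is at least as hard as computing these values. The equilibrium has at most $nm+1$ memory states. In acyclic games, and for fixed $\gamma$, the whole algorithm is strongly polynomial.

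- **Exactly optimal EFCE (Theorem 3).** In an acyclic game, an optimal EFCE can be computed with $O(n^4m^3)$ arithmetic operations. This is the cost model of the EFCE theorem in [ZCC23], and both of its error terms disappear. In the bit model we obtain an $\varepsilon$-EFCE with no loss in the objective, in time polynomial in the input length and $\log(1/\varepsilon)$.

- **Limits for EFCE (Theorems 4 and 5).** In acyclic games, even a constant additive approximation of the optimal EFCE value is PosSLP-hard. In discounted games, a running time polynomial in the input length and $\log(1/\varepsilon)$ is impossible unless $\mathsf P=\mathsf{NP}$.

To our knowledge, these are the first exact efficient algorithms for SEFCE in stochastic games with cycles, and for optimal EFCE in graph form.

The main idea for SEFCE is to order the incentive constraints by their Lagrange multipliers instead of their positions in the game. This order exists even when the graph has cycles, and it can be found greedily.

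### 1.2 Further Related Work

The closest work is [ZCC23]. We use its reduction to constrained planning and, for EFCE, its pivotal points and recursive evaluation. Lemmas 1 and 8 restate these ingredients, with proofs for our setting. Game trees were treated earlier by Bošanský et al. [BBH+17].

For the special case of participation constraints, Zhang, Cheng and Conitzer [ZCC22] give an exact finite-horizon algorithm and an approximation algorithm for discounted problems. Our Theorem 1 solves the discounted problem exactly when the two parties share a discount factor.

Letchford et al. [LMC+12] approximate optimal commitment with correlation in discounted games. Gan and Majumdar [GM25] approximate optimal correlated equilibria in a model with many players and simultaneous moves. For a fixed number of players, their running time is polynomial in the inverse errors and $1/(1-\gamma)$. They also prove NP-hardness in their model when no incentive violation is allowed. Our Theorem 5 needs only two players taking turns and tolerates a small violation.

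Gan and Mandal [GM26] study Markov decision processes (MDPs) with constraints on subprocesses. They show that stationary policies are suboptimal and hard to optimize even approximately, and turn to history-dependent ones. Anagnostides et al. [ADF+26] study normal-form correlation in Markov games, a different solution concept.

Several of our tools have precedents.

- That an agent's welfare weight rises when a participation constraint binds is familiar from dynamic contracting [HH82, TW88, MM19].
- Abreu, Brooks and Sannikov [ABS20] treat slack and binding constraints separately in iterative algorithms for equilibrium payoff sets.
- Our greedy order resembles the largest-index-first computation of Gittins indices [VWB85].
- We use parametric search [Meg79], and the fact that randomizing in a single state moves values along a line segment [DTL+19].
- The lower bounds use the Chinese-remainder encoding of [SM73], and a monotone simulation of arithmetic in the spirit of [EY09].

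## 2 Preliminaries

**Stochastic games.** The states are $1,\dots,n$. Play starts in state $1$ and ends in state $n$. Each state $s<n$ has an acting player $\mathsf{ap}(s)\in\{1,2\}$ and between $1$ and $m$ actions. A *pair* $e=(s,a)$ belongs to player $\mathsf{ap}(s)$. It has a reward vector $r(e)\in\mathbb Q^2$ and a rational distribution $P(e,\cdot)$ over next states. We write $N\le nm$ for the number of pairs and $L$ for the total input length.

A game is *stopping* if every strategy reaches $n$ almost surely from every state. It is *acyclic* if $P((s,a),s')>0$ implies $s'>s$. It is *$\gamma$-discounted*, for $\gamma<1$, if $P(e,n)\ge1-\gamma$ for all $e$. The last condition expresses the usual infinite-horizon model, with discounting recast as a chance of termination. All our games are stopping.

**Histories, strategies, and utilities.** A history $h$ is a finite sequence of pairs. A deterministic strategy assigns an action to every history and current state. A strategy $\Pi$ is a distribution over deterministic strategies, and it prescribes the moves of both players.

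A history is *admissible* if it has positive probability under $\Pi$. For admissible $h+e$, the *onward utility* $u^\Pi(h,e)\in\mathbb R^2$ is the expected total reward from $e$ on, including $r(e)$, given that play begins with $h+e$. The overall expected reward is $u^\Pi$.

**Extensive-form correlated equilibria.** Let $h+e$ be admissible, where $e$ belongs to player $i$. On receiving this recommendation, $i$ may play another action and continue with any strategy of their own, while the opponent keeps obeying. Player $i$ is *$\varepsilon$-best responding* if no such deviation has conditional expected utility above $u_i^\Pi(h,e)+\varepsilon$.

An *$\varepsilon$-EFCE* is a strategy under which both players are $\varepsilon$-best responding, and an *EFCE* is a $0$-EFCE. An EFCE is *optimal* if it maximizes $\alpha_{\rm obj}\cdot u^\Pi$ for a given $\alpha_{\rm obj}\in\mathbb Q^2_{\ge0}$. An *SEFCE* maximizes $u_1^\Pi$ subject to player 2 being $0$-best responding.

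**Standard facts.** We use the following facts about stopping games and MDPs [Con92, Put94].

- The expected length of play is bounded uniformly over strategies. The linear equations that evaluate a stationary strategy have a unique solution.
- The zero-sum game in which player $i$ maximizes total $r_i$ and the opponent minimizes it has values $\mathrm{val}_i(s)$ of $\mathrm{poly}(L)$ bits. Optimal deterministic stationary strategies can be read off from these values.
- An MDP with scalar rewards can be solved in polynomial time. A stationary strategy is optimal from every state exactly when it uses only pairs that attain the maximum in the Bellman equation.

An algorithm is *strongly polynomial* if it makes $\mathrm{poly}(n,m)$ arithmetic operations and comparisons, on numbers of $\mathrm{poly}(L)$ bits.

## 3 Stackelberg Extensive-Form Correlated Equilibria

### 3.1 Overview of Our Approach

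**Weighting the follower.** Once deviations are punished maximally, the incentive constraints become lower bounds on the follower's onward utility. Suppose we ignore them and maximize $u_1+\lambda u_2$. After hopeless pairs are removed, all constraints hold when $\lambda$ is large. We lower $\lambda$ until some constraint is about to fail.

**Freezing a pair.** At that moment we have a strategy that satisfies every constraint and is tight at some pair $e$. At any smaller weight we would like to give the follower less after $e$, which is forbidden. So the best continuation after $e$ never changes again. We replace $e$ by a terminal payoff and resume lowering $\lambda$. After at most $N$ rounds we reach $\lambda=0$, which is the leader's objective.

**Reading off the strategy.** Play begins with the last strategy found. When it uses a frozen pair, it switches to the strategy that froze that pair. Switches always go to earlier rounds, so the recursion is well founded even if the game has cycles.

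### 3.2 Reduction to Constrained Planning

For $e=(s,a)$, define the *threshold* $\theta(e)=\mathrm{val}_{\mathsf{ap}(s)}(s)$. The next lemma is the reduction of [ZCC23], stated for stopping games. Proofs omitted from this section are in Appendix A.

**Lemma 1.** *Let $\varepsilon\ge0$. If player $i$ is $\varepsilon$-best responding under $\Pi$, then $u_i^\Pi\ge \mathrm{val}_i(1)-\varepsilon$, and*

$$u_i^\Pi(h,e)\ge\theta(e)-\varepsilon\quad\text{for all admissible }h+e\text{ with }e\text{ belonging to }i.\tag{1}$$

*Conversely, modify any $\Pi$ so that the first player to deviate faces the opponent's minimax strategy from then on. This preserves the distribution of play, and every player for whom (1) holds becomes $\varepsilon$-best responding.*

It therefore suffices to solve the following problem.

**Constrained planning.** We are given a stopping MDP with rewards in $\mathbb Q^2$, a set $C$ of pairs, and rational thresholds $\theta(e)$ for $e\in C$. A strategy is *feasible* if $u_2^\Pi(h,e)\ge\theta(e)$ for every admissible $h+e$ with $e\in C$. The goal is to find a feasible strategy maximizing $u_1^\Pi$.

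**Pruning.** Apply the following rules as long as possible, giving priority to the first.

1. Delete a nonterminal state with no remaining action, and every pair that can lead to it.
2. Delete a pair $e\in C$ if player 2's maximum onward utility at $e$ in the remaining MDP is below $\theta(e)$.

By induction, no feasible strategy uses a deleted pair. If the initial state is deleted, the problem is infeasible. This cannot happen for SEFCE, because the optimal strategy pair for $\mathrm{val}_2$ is feasible. Otherwise, call the remaining MDP $M_0$.

### 3.3 Safe Weights and Frozen Pairs

Let $\sigma$ be a stationary, possibly randomized, strategy in an MDP $M$. Write $V^\sigma(s)\in\mathbb R^2$ for its expected reward from $s$. Write $Q^\sigma(e)\in\mathbb R^2$ for the expected reward of playing $e$ and then following $\sigma$. Call $\sigma$ *safe* if $Q_2^\sigma(e)\ge\theta(e)$ for all $e\in C$, including the pairs that $\sigma$ does not use.

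For $\lambda\ge0$, let $\alpha_\lambda=(1,\lambda)$. Call $\sigma$ *$\lambda$-optimal* if it maximizes the total of $\alpha_\lambda\cdot r$ from every state. The weight $\lambda$ is *safe* if some $\lambda$-optimal stationary strategy is safe.

To test a weight, solve the MDP with reward $\alpha_\lambda\cdot r$ and keep only the optimal pairs. Then maximize player 2's utility in what remains. This gives a deterministic strategy $\sigma_\lambda$, and $\lambda$ is safe exactly when $\sigma_\lambda$ is.

**Lemma 2.** *If $\lambda<\lambda'$, $\sigma$ is $\lambda$-optimal, and $\sigma'$ is $\lambda'$-optimal, then $Q_2^\sigma\le Q_2^{\sigma'}$. The set of safe weights, if nonempty, has the form $[\lambda^*(M),\infty)$. It is nonempty for $M_0$.*

A pair $e\in C$ is *frozen* if it ends the play with probability one and $r_2(e)=\theta(e)$.

**Lemma 3.** *Suppose $M$ has a safe weight and $\lambda^*=\lambda^*(M)>0$. Then there are a safe $\lambda^*$-optimal stationary strategy $\rho$, randomizing in at most one state, and an unfrozen pair $e\in C$ with $Q_2^\rho(e)=\theta(e)$.*

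*Moreover, let $M'$ be obtained by making $e$ end the play with reward $Q^\rho(e)$. Then $\lambda^*$ is safe in $M'$.*

*Proof.* Let $\sigma=\sigma_{\lambda^*}$. Let $\tau$ be a deterministic $\lambda^*$-optimal strategy that minimizes player 2's utility from every state among such strategies.

Each of the finitely many deterministic stationary strategies is optimal on a closed interval of weights, possibly empty. Hence one of them is optimal on $[\lambda^*-\delta,\lambda^*]$ for some $\delta>0$. That strategy is unsafe, and therefore so is $\tau$.

Change $\sigma$ into $\tau$ one state at a time. All intermediate strategies are $\lambda^*$-optimal. Among them are a safe $\sigma'$ and an unsafe $\tau'$ that differ in a single state $s$. Let $\rho_x$ play $\tau'(s)$ with probability $x$ in $s$, and follow $\sigma'$ otherwise. It is also $\lambda^*$-optimal.

Starting in $s$, let $b_0,b_1\in\mathbb R^2$ be the expected rewards of $\sigma',\tau'$ until play ends or returns to $s$. Let $c_0,c_1<1$ be the return probabilities. Then

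$$V^{\rho_x}(s)=\frac{(1-x)b_0+xb_1}{(1-x)(1-c_0)+x(1-c_1)}=(1-t)V^{\sigma'}(s)+tV^{\tau'}(s),$$

where

$$t=\frac{x(1-c_1)}{(1-x)(1-c_0)+x(1-c_1)}.\tag{2}$$

The map $x\mapsto t$ is a bijection of $[0,1]$. Each $Q^{\rho_x}(e)$ is an affine function of $V^{\rho_x}(s)$ with coefficients independent of $x$. Thus $Q^{\rho_x}=(1-t)Q^{\sigma'}+tQ^{\tau'}$.

Let $\rho$ correspond to the largest $t$ that gives a safe strategy. Some constraint violated by $\tau'$ is then tight. Its pair $e$ is not frozen, since no strategy violates the constraint of a frozen pair.

Finally, $Q^\rho$ and $V^\rho$ also solve the evaluation equations of $\rho$ in $M'$, so they are unchanged. Hence $\rho$ is still safe and still satisfies the Bellman equation for $\lambda^*$. ∎

### 3.4 Algorithm and Analysis

> **Algorithm 1: constrained planning.**
>
> 1. Prune the input to obtain $M_0$, and set $k=0$.
> 2. Compute $\lambda_k=\lambda^*(M_k)$.
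> 3. If $\lambda_k=0$, let $\rho_k$ be the strategy $\sigma_0$ of $M_k$. Set $J=k$ and return $\rho_0,\dots,\rho_J$ and $e_0,\dots,e_{J-1}$.
> 4. Otherwise, apply Lemma 3 to $M_k$ to obtain $\rho_k$, $e_k$ and $M_{k+1}$. Increase $k$ and go to step 2.

Each round freezes a new pair, so $J\le N$. By Lemma 3, $\lambda_0\ge\dots\ge\lambda_J=0$. Write $Q_k,V_k$ for the values of $\rho_k$ in $M_k$, and let $p_k=Q_k(e_k)$. We first show that these values bound every feasible strategy, however it depends on the history.

**Lemma 4.** *For every feasible $\Pi$, admissible $h+e$, and $k\le J$,*

$$\alpha_{\lambda_k}\cdot u^\Pi(h,e)\le\alpha_{\lambda_k}\cdot Q_k(e)\qquad\text{and}\qquad \alpha_{\lambda_k}\cdot u^\Pi\le\alpha_{\lambda_k}\cdot V_k(1).$$

*In particular, $u_1^\Pi\le V_J(1)_1$.*

*Proof.* We use induction on $k$. Let $j<k$, let $h'+e_j$ be admissible, and put $x=u^\Pi(h',e_j)$. Since $(p_j)_2=\theta(e_j)$,

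$$\alpha_{\lambda_k}\cdot(x-p_j)=\alpha_{\lambda_j}\cdot(x-p_j)-(\lambda_j-\lambda_k)\bigl(x_2-\theta(e_j)\bigr)\le0.$$

The inequality uses the induction hypothesis, $\lambda_j\ge\lambda_k$, and feasibility.

Now follow $\Pi$ from the pair $e$ after history $h$, or from the start. At the first use of any $e_j$ with $j<k$, end the play and pay $p_j$. By the displayed inequality, this does not decrease the expected $\alpha_{\lambda_k}$-weighted reward. The result is a strategy in $M_k$, where $\rho_k$ is $\lambda_k$-optimal. ∎

For the strongly polynomial bounds, and again in Section 4, we use parametric search in the following form.

**Lemma 5 (Megiddo [Meg79]).** *Consider a procedure with a real parameter $t$ in which every computed number is affine in $t$ once the outcomes of earlier comparisons are fixed. Suppose it makes at most $T$ operations, including at most $T'$ comparisons that involve $t$.*

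*Suppose a test labels each $t$ as low or high, and we are given $t_-<t_+$ with $t_-$ low and $t_+$ high or infinite. With $O(T)$ operations and $T'$ tests, we can shrink the interval, keeping these properties, so that the procedure follows one execution path for all $t\in(t_-,t_+)$.*

*Proof.* Run the procedure on affine functions. At a comparison, if the difference changes sign inside the current interval, test its root. The root replaces $t_-$ if it is low and $t_+$ if it is high. The outcome of the comparison is then constant on the interval. ∎

**Lemma 6.** *Algorithm 1 can be implemented in polynomial time. On acyclic inputs it can be implemented with $\mathrm{poly}(n,m)$ operations, and on $\gamma$-discounted inputs with $\mathrm{poly}(n,m,1/(1-\gamma))$ operations. In both cases all numbers have polynomial length.*

Numbers stay short because the mixing probabilities depend only on transitions and on the follower's rewards. The follower's reward at a frozen pair is an input number, however many rounds came before.

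### 3.5 Decoding the Output Strategy

The output defines a strategy $\Pi^*$ with a *mode* in $\{0,\dots,J\}$. It starts in mode $J$. In mode $k$ it plays $\rho_k$. On playing a pair $e_j$ with $j<k$, it moves to mode $j$.

**Lemma 7.** *$\Pi^*$ is feasible, and $u^{\Pi^*}=V_J(1)$.*

*Proof.* We claim that playing $e$ in mode $k$ yields onward utility $Q_k(e)$, and use induction on $k$. For $j<k$, playing $e_j$ in mode $k$ has the same continuation as playing it in mode $j$. It therefore yields $Q_j(e_j)=p_j$. So mode $k$ earns exactly what $\rho_k$ earns in $M_k$, which proves the claim and gives $u^{\Pi^*}=V_J(1)$.

The mode is determined by the history, and each $\rho_k$ is safe in $M_k$. Hence $\Pi^*$ is feasible. ∎

Lemmas 4, 6 and 7 give the following theorem.

**Theorem 1.** *Constrained planning in stopping MDPs can be solved exactly in polynomial time. If the instance is feasible, the output strategy has at most $N+1$ modes, each randomizing in at most one state.*

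Participation constraints in the sense of [ZCC22] are attached to states. They are covered by placing a state with one constrained action in front of each state. Thus Theorem 1 solves that problem in polynomial time for any common discount factor given in binary.

**Theorem 2.** *Consider two-player turn-taking stopping games.*

1. *Given $\mathrm{val}_2$, an exact SEFCE can be computed in time $\mathrm{poly}(L)$. It uses at most $N+1$ modes on the path of play and a stationary punishment off it.*
2. *Computing the leader's SEFCE utility is polynomial-time Turing equivalent to computing the values of zero-sum turn-taking stopping games.*
3. *Without being given $\mathrm{val}_2$, an exact SEFCE can be computed in strongly polynomial time in acyclic games. In $\gamma$-discounted games, $\mathrm{poly}(n,m,1/(1-\gamma))$ operations on numbers of $\mathrm{poly}(L)$ bits suffice.*

*Proof.* Part 1 combines Lemma 1 with Theorem 1, and it gives one direction of part 2. For the other direction, set $r_1=-r_2$. By Lemma 1, a best-responding follower receives at least $\mathrm{val}_2(1)$. The optimal zero-sum pair attains this bound, so the leader's SEFCE utility is $-\mathrm{val}_2(1)$.

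For part 3, apply Lemma 6. In acyclic games, $\mathrm{val}_2$ is found by backward induction. In discounted games it is found by strategy iteration, which ends within $O\big(\frac N{1-\gamma}\log\frac n{1-\gamma}\big)$ iterations for both MDPs and turn-taking zero-sum games [HMZ13]. ∎

**Remark.** A recent preprint [OAI26] finds the states of nonnegative value in turn-based stochastic mean-payoff games in time $2^{O(\log^2L)}$. To test whether $\mathrm{val}_2(s)\ge c$, let the terminal state pay $-c$ and restart at $s$. Under any stationary strategy pair, the mean payoff from $s$ has the sign of the expected total reward minus $c$. Both games have optimal stationary strategies, so binary search recovers $\mathrm{val}_2$. Granting that result, Theorem 2 gives an exact SEFCE of every stopping game in time $2^{O(\log^2L)}$. Nothing else here depends on it.

## 4 Exactly Optimal Extensive-Form Correlated Equilibria

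In this section the game is acyclic and both players are constrained. We keep the recursion of [ZCC23] and replace its binary search by parametric search. This finds pivotal points exactly, however close together the corners of a Pareto frontier lie.

### 4.1 Useful Facts

**Feasible regions.** Let $W_n=\{(0,0)\}$. For $e=(s,a)$, define

$$F_e=r(e)+\sum_{s'}P(e,s')W_{s'},\qquad G_e=\{x\in F_e:x_{\mathsf{ap}(s)}\ge\theta(e)\},\qquad W_s=\mathrm{conv}\bigcup_aG_{(s,a)}.$$

These sets are compact and convex. By induction, $W_s$ contains a point that is at least $(\mathrm{val}_1(s),\mathrm{val}_2(s))$: use the acting player's optimal action in their own zero-sum game. So $W_s$ is nonempty. Lowering thresholds can only enlarge the sets.

By Lemma 1 and backward induction, every EFCE satisfies $u^\Pi(h,e)\in G_e$, and hence $u^\Pi\in W_1$.

**Pivotal points.** Discard $e$ if $G_e$ is empty. Otherwise, a *pivotal point* $p_e$ is a point of $G_e$ that is best for the player who does not act at $e$.

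**Runs.** A *run* in direction $\alpha\in\mathbb R^2_{\ge0}$ sets $v_n=0$ and processes the states in decreasing order, as far as pivotal points are known. In state $s$ it does the following.

1. For each remaining pair $e$ of $s$, compute $x_e=r(e)+\sum_{s'}P(e,s')v_{s'}$.
2. Put $y_e=x_e$ if $(x_e)_{\mathsf{ap}(s)}\ge\theta(e)$. Otherwise put $y_e=p_e$ and call $e$ *clipped*.
3. Select the first pair maximizing $\alpha\cdot y_e$, and put $v_s=y_e$.

A run takes $O(nN)$ operations, and at most $N$ of its comparisons involve $\alpha$. Computing $x_e$ requires pivotal points only at later states.

**Lemma 8.** *The points $x_e$, $y_e$ and $v_s$ maximize $\alpha$ over $F_e$, $G_e$ and $W_s$, respectively.*

*Proof.* We use backward induction. Only the case of a clipped pair needs an argument. Let $i$ be the acting player, and let $z\in G_e$. The segment from $z$ to $x_e$ contains a point $z'\in G_e$ with $z'_i=\theta(e)$, and $\alpha\cdot z'\ge\alpha\cdot z$. By the definition of $p_e$, we have $p_e\ge z'$ in both coordinates. ∎

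### 4.2 Algorithm and Analysis

**Lemma 9.** *Suppose all states after $s$ have been processed, and let $e=(s,a)$. With $O(nN^2)$ operations we can either find that $G_e$ is empty, or find a pivotal point expressed as a convex combination of the points $x_e$ of two runs.*

*Proof.* Let $i=\mathsf{ap}(s)$ and $j=3-i$. Let $\alpha(t)$ put weight $t$ on player $i$ and $1-t$ on player $j$. Let $x(t)$ be the point $x_e$ of the run in direction $\alpha(t)$. Call $t$ low if $x(t)_i<\theta(e)$, and high otherwise.

If $1$ is low, then $G_e$ is empty. If $0$ is high, then $x(0)$ is pivotal. Otherwise, apply Lemma 5 to the interval $(0,1)$. With $O(N)$ runs we obtain a low $t_-$ and a high $t_+$ such that $x(t)$ is a constant $\bar x$ on $(t_-,t_+)$. By continuity, $\bar x$ also maximizes $\alpha(t_-)$ and $\alpha(t_+)$ over $F_e$. Put

$$(t,x',x'')=\begin{cases}(t_-,\,x(t_-),\,\bar x)&\text{if }\bar x_i\ge\theta(e),\\ (t_+,\,\bar x,\,x(t_+))&\text{otherwise.}\end{cases}$$

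Both $x'$ and $x''$ maximize $\alpha(t)$ over $F_e$, and $x'_i<\theta(e)\le x''_i$. This forces $t<1$.

Choose $\beta$ so that $p=(1-\beta)x'+\beta x''$ has $p_i=\theta(e)$. Every $z\in G_e$ satisfies $\alpha(t)\cdot z\le\alpha(t)\cdot p$ and $z_i\ge p_i$. Hence $z_j\le p_j$, and $p$ is pivotal. ∎

> **Algorithm 2: optimal EFCE.**
>
> 1. Compute the thresholds by backward induction.
> 2. For $s=n-1,\dots,1$, apply Lemma 9 to each pair of $s$. Store its two runs and its weight $\beta$.
> 3. Perform a final run in direction $\alpha_{\rm obj}$.

**Theorem 3.** *In an acyclic two-player turn-taking game, an optimal EFCE can be computed with $O(nN^3)=O(n^4m^3)$ arithmetic operations and comparisons.*

*Moreover, for any $\varepsilon>0$, one can compute with $\mathrm{poly}(L,\log(1/\varepsilon))$ bit operations an $\varepsilon$-EFCE whose objective value is at least that of an optimal EFCE.*

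*Proof.* The operation count follows from Lemma 9. To decode the output, the mediator keeps a current run, initially the final one. In state $s$ it recommends the pair $e$ selected by that run. If $e$ is clipped, it then switches privately to one of the two runs stored for $e$, with probabilities $1-\beta$ and $\beta$.

By backward induction, the onward utility given the history and the current run is $y_e\in G_e$. Averaging over the current run shows that (1) holds for both players with $\varepsilon=0$. Lemma 1 then gives an EFCE. Its utility is the point $v_1$ of the final run, which is optimal over $W_1$ by Lemma 8.

For the second claim, let $R$ be $n$ times the largest absolute reward. Take the least integer $b\ge0$ with $2R\cdot2^{-b}\le\varepsilon$. Whenever Lemma 9 interpolates, round $\beta$ down to a multiple of $2^{-b}$, and reset $\theta(e)$ to the $i$-th coordinate of the resulting point $p$.

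This lowers $\theta(e)$ by at most $\varepsilon$. It does not affect $F_e$ or any pair processed earlier. The last paragraph of the proof of Lemma 9 shows that $p$ is exactly pivotal for the new threshold. The algorithm therefore optimizes exactly over a superset of the original $W_1$, and Lemma 1 gives an $\varepsilon$-EFCE.

Let $D$ be a common denominator of the input. By induction, every point computed in state $s$ has coordinates that are multiples of $(2^bD)^{-(n-s)}$ and are bounded by $R$. Every tested $t$ is $0$, $1$, or a root of $\alpha(t)\cdot(y-y')$ for two such points. So all numbers have polynomial length. ∎

## 5 Hardness of Optimal Extensive-Form Correlated Equilibria

The exact algorithm of Theorem 3 has two restrictions that Theorem 2 does not: it counts arithmetic operations, and it needs acyclicity. The following results, proved in Appendix B, show what removing either would imply.

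PosSLP is the problem of deciding whether a straight-line program over $+,-,\times$, starting from $1$, computes a positive integer. It is not known to lie in $\mathsf{NP}$, and the sum-of-square-roots problem reduces to it [ABKM09].

**Theorem 4.** *For acyclic games with rewards in $[-1,1]$, it is PosSLP-hard to distinguish the case that some EFCE has $u_2\ge0$ from the case that every EFCE has $u_2=-1$. Deciding whether the optimal EFCE value reaches a given rational is polynomial-time Turing equivalent to PosSLP.*

**Theorem 5.** *Fix a rational $\gamma\in(0,1)$. Given a $\gamma$-discounted game with rewards in $[-1,1]$ and $\varepsilon>0$ in binary, it is NP-hard to distinguish the case that some EFCE has $u_2\ge-1/6$ from the case that every $\varepsilon$-EFCE has $u_2=-1$.*

Thus, for a fixed discount factor, SEFCE is strongly polynomial while optimal EFCE is NP-hard.

## A Omitted Proofs in Section 3

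*Proof of Lemma 1.* Let $\tau$ be an optimal deterministic stationary strategy of player $i$ for $\mathrm{val}_i$. Suppose $i$ switches to $\tau$, either at the start or on receiving the recommendation $e$ after $h$. This guarantees $\mathrm{val}_i(1)$ or $\theta(e)$, respectively.

The resulting play agrees with obedient play until $\tau$ first disagrees with a recommendation. The possible first disagreements are disjoint events, each given by an admissible history. Conditional on each, the gain is at most $\varepsilon$. So the total expected gain is at most $\varepsilon$, which proves both inequalities.

Conversely, under the modified strategy, a player $i$ who deviates in state $s$ earns at most

$$\max_a\Big(r_i(s,a)+\sum_{s'}P((s,a),s')\,\mathrm{val}_i(s')\Big)=\mathrm{val}_i(s).$$

By (1), the gain is at most $\varepsilon$. ∎

*Proof of Lemma 2.* Optimality gives $\alpha_\lambda\cdot(Q^\sigma-Q^{\sigma'})\ge0$ and $\alpha_{\lambda'}\cdot(Q^{\sigma'}-Q^\sigma)\ge0$ at every pair. Adding them yields $(\lambda'-\lambda)(Q_2^{\sigma'}-Q_2^\sigma)\ge0$. In particular, every weight above a safe weight is safe.

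Each of the finitely many deterministic stationary strategies is optimal on a closed interval of weights. Hence, for every $\lambda$, some $\sigma$ is optimal on an interval $[\lambda,\lambda+\delta]$ with $\delta>0$. If all weights above $\lambda$ are safe, the first claim applied to $\lambda+\delta/2$ and $\lambda+\delta$ shows that $\sigma$ is safe. So the set of safe weights is closed.

Likewise, some $\sigma$ is optimal for all large weights. It maximizes player 2's utility from every state. In $M_0$ it is safe, because the second pruning rule no longer applies. ∎

*Proof of Lemma 6.* Here the input length $L$ includes the thresholds.

*Lengths of numbers.* In every $M_k$, the transition probabilities and player 2's rewards are input numbers, $0$, or $1$. For a deterministic stationary strategy, Cramer's rule therefore bounds the lengths of $Q_2$ and of the return probabilities by a polynomial in $L$ that does not depend on $k$.

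The value of $t$ in Lemma 3 is

$$t=\frac{Q_2^{\sigma'}(e)-\theta(e)}{Q_2^{\sigma'}(e)-Q_2^{\tau'}(e)},$$

and $x$ is determined by (2). So all the $\rho_k$ have uniformly polynomial length.

Next, combine the evaluation equations of $\rho_0,\dots,\rho_J$, using $Q_k(e_j)=Q_j(e_j)$ for $j<k$. They form one nonsingular block-triangular system of polynomial size. Its coefficients come only from the input and the $\rho_k$. Hence all $p_k$, and all $M_k$, have uniformly polynomial length.

*Polynomial time.* Pruning, testing a weight, and carrying out Lemma 3 each require polynomially many MDP solutions and linear systems. It remains to compute $\lambda^*$. First test whether $0$ is safe.

If it is not, the strategies $\sigma,\tau$ of Lemma 3 satisfy $\alpha_{\lambda^*}\cdot(Q^\sigma(e)-Q^\tau(e))=0$ at a pair where their second coordinates differ. So the numerator and denominator of $\lambda^*$ are at most $2^B$, for a computable $B=\mathrm{poly}(L)$. Binary search with $O(B)$ tests locates $\lambda^*$ in an interval shorter than $2^{-2B-1}$. Continued fractions then recover it exactly.

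*Operation counts.* In the acyclic case, solve all MDPs by backward induction. In the discounted case, use policy iteration, which takes $O\big(\frac N{1-\gamma}\log\frac n{1-\gamma}\big)$ iterations [HMZ13]. Freezing preserves both classes. With reward $r_1+\lambda r_2$, either solver meets the hypothesis of Lemma 5.

If $0$ is unsafe, apply Lemma 5 to $(0,\infty)$, with "high" meaning safe. We obtain an unsafe $t_-$ and one strategy $\sigma$ that is optimal throughout $(t_-,t_+)$. It is also optimal at $t_-$, so it is unsafe.

For any $\lambda\in(t_-,t_+)$, the strategy $\sigma$ is optimal at some larger weight. Lemma 2 gives $Q_2^{\sigma_\lambda}\le Q_2^\sigma$, so $\lambda$ is unsafe. Hence $t_+$ is finite and equals $\lambda^*$. Each tested weight is a root of a difference of values of deterministic strategies in $M_k$, so it has polynomial length. ∎

## B Omitted Proofs in Section 5

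### B.1 Checkpoints

Fix a rational $p\in(0,1/3]$. A *process* is an MDP with rewards in $\mathbb Q^2$ in which every pair leads to nonterminal states with total probability at most $p$. Some states are *checkpoints*. A checkpoint has a single action and is owned by one player. A strategy is *valid* if, at every visit to a checkpoint, its owner has nonnegative onward utility. In the constructions below, unspecified rewards are zero and unspecified probability goes to the terminal state.

Let $R$ be the larger of $2$ and twice the largest absolute reward coordinate. Let $H=2R/p\ge12$. We turn the process into a game in three steps.

1. Give all states other than checkpoints to player 1.
2. Add one new checkpoint for each player, whose action ends the play. Let every pair of the process also lead to each new checkpoint with probability $p$, taken from its termination probability.
3. At every checkpoint, add an action *quit*. It ends the play, paying $0$ to the owner and $-H$ to the opponent.

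The game is $3p$-discounted, and it is acyclic if the process is. Given a strategy of the game, a *continuation at $s$* is a convex combination of its onward utilities at admissible histories ending with a pair of $s$.

**Lemma 10.**

1. *Every valid strategy yields an EFCE with the same utilities.*
2. *In an $\varepsilon$-EFCE, every continuation at a checkpoint gives its owner at least $-\varepsilon$.*
3. *Every onward utility at a pair $e$ of the process is coordinatewise at most $r(e)+\sum_{s'}P(e,s')w_{s'}$, for some continuations $w_{s'}$ at $s'$. Here $P$ is the transition operator of the process, and $w_{s'}=0$ at the terminal state.*

*Proof.* From any point on, the expected sum of a player's absolute process rewards is at most $R$. Suppose player $i$ takes an action of the process, and the opponent quits only at their new checkpoint. Then $i$ earns at most $R-pH=-R$. So the thresholds are $0$ at checkpoints and at most $-R$ elsewhere.

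Parts 1 and 2 now follow from Lemma 1, where a valid strategy is extended by never quitting. Part 3 holds because all rewards at the new checkpoints are nonpositive. ∎

### B.2 Proof of Theorem 4

For the upper bound, run Algorithm 2 with each number stored as a quotient of two straight-line programs. A PosSLP oracle answers every comparison.

For the lower bound, take $p=1/3$. Let $\{i,j\}=\{1,2\}$. A distribution $Z$ over states *carries $z$ for player $j$* if both of the following hold.

- Starting from $Z$, some valid strategy gives $z$ to player $j$ and $0$ to player $i$.
- In every EFCE, every $Z$-average $w$ of continuations satisfies $w_j+cw_i\le z$ for all $c\in[0,1]$.

A state that pays $z$ to player $j$ and ends the play carries $z$. A mixture of carriers carries the corresponding convex combination. For $\xi\in\{-1,1\}$, let $\varphi_\xi(z)=z/(1+\xi z)$.

**Lemma 11.** *If $Z$ carries $z$ for $j$ and $|z|\le1/2$, then adding two states gives a carrier of $\varphi_\xi(z)$ for $i$. The construction does not depend on $z$.*

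*Proof.* Add a checkpoint of player $j$ that leads with probability $1/3$ to a state with two actions.

- Action $A$ pays $\xi/6$ to $j$ and $-3\xi$ to $i$, and leads to $Z$ with probability $1/3$.
- Action $B$ pays $-\xi/6$ to $j$ and $3\xi$ to $i$.

Play $A$ with probability $q=1/(2+2\xi z)\in[0,1]$, and use the given strategy after $Z$. At the checkpoint, player $j$ receives $q(\xi+z)/9-\xi/18=0$. Player $i$ receives $\xi(1-2q)=\varphi_\xi(z)$.

For the upper bound, put $\kappa=18/(1+\xi z)\ge1$. Continuations from $Z$ satisfy $w_i+\kappa w_j\le\kappa z$. If $j$ does not quit, the onward utility $w$ at the checkpoint therefore satisfies

$$w_i+\kappa w_j\le\max\Big\{-\xi+\kappa\Big(\frac\xi{18}+\frac z9\Big),\ \xi-\frac{\kappa\xi}{18}\Big\}=\varphi_\xi(z).$$

Since $w_j\ge0$, we may replace $\kappa$ on the left by any $c\in[0,1]$. If $j$ quits, then $w_i+cw_j=-H\le\varphi_\xi(z)$. ∎

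Call $x$ *available* if we have carriers of both $x$ and $-x$ for both players. Available numbers include constants and are closed under negation and convex combination. Since $-\varphi_\xi(x)=\varphi_{-\xi}(-x)$, Lemma 11 makes $\varphi_{\pm1}(x)$ available whenever $x$ is available and $|x|\le1/2$.

For $|x|,|y|\le1/2$, we have

$$x^2=\varphi_1\Big(\frac{\varphi_{-1}(x)-\varphi_1(x)}2\Big),\qquad \frac{xy}2=\frac12\Big(\frac{x+y}2\Big)^2-\frac12\Big(\frac{x-y}2\Big)^2.$$

The argument of the outer $\varphi_1$ is $x^2/(1-x^2)\le1/3$. So if $x$ and $y$ are available, a constant number of new states makes $xy/2$ available.

Represent each integer of the program as $a/b$, where $a,b$ are available, $|a|\le1/2$, and $0<b\le1/2$. Use $(a,b)=(1/2,1/2)$ for the constant $1$. Use $(aa'/2,\ bb'/2)$ for a product, and $((ab'\pm a'b)/4,\ bb'/4)$ for a sum or difference. The resulting process is acyclic and has polynomial size. The output integer $a/b$ is positive exactly when $z=(a-b)/2\ge0$.

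Start the process at a checkpoint of player 1 that leads with probability $1/3$ to a carrier of $z$ for player 1. If $z\ge0$, Lemma 10 gives an EFCE with $u_2=0$. If $z<0$, continuing gives player 1 at most $z/3<0$. Every EFCE then quits at once, so $u_2=-H$. Dividing all rewards by $H$ completes the proof. ∎

### B.3 Proof of Theorem 5

We reduce from 3SAT. First we build an MDP whose set of utilities touches a parabola exactly when the formula is satisfiable. We then add a cycle that can be sustained only at a point of contact. Define

$$g(a)=(2a-2,\ 1-a^2),\qquad\text{so that}\qquad(\mu,1)\cdot g(a)=(\mu-1)^2-(\mu-a)^2.$$

**Lemma 12.** *From a 3CNF formula, we can construct in polynomial time an acyclic MDP and a rational $\eta\in(0,1)$ with the following properties.*

1. *All paths from the start to a given nonterminal state have the same length, and every achievable utility $w$ has $0\le w_1\le6$.*
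2. *If the formula is satisfiable, then $g(a)$ is achievable for some $a\in[2,3]$.*
3. *Otherwise, $(\mu,1)\cdot w\le(\mu-1)^2-\eta$ for all achievable $w$ and all real $\mu$.*

*Proof.* Say that a state *encodes* a progression $\Lambda=o+d\mathbb Z$ if two conditions hold. First, it achieves $g(a)$ for every $a\in\Lambda\cap[2-d/2,\,3+d/2]$. Second, every utility $w$ it achieves satisfies $0\le w_1\le6$ and

$$(\mu,1)\cdot w\le(\mu-1)^2-\mathrm{dist}(\mu,\Lambda)^2\quad\text{for all }\mu.$$

If $1\le d<2$, the window lies in $[1,4]$ and contains between one and three points of $\Lambda$. A state with one terminating action of reward $g(a)$ for each such point encodes $\Lambda$.

Now suppose two states encode $\Lambda$ and $\Lambda+d/2$. A state that chooses between them encodes $\Lambda'=o+(d/2)\mathbb Z$. A state that pays $(0,d^2/16)$ and moves to each with probability $1/2$ encodes $\Lambda'+d/4$. The latter claim follows from the identities

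$$g(a)=\tfrac12g(a-d/4)+\tfrac12g(a+d/4)+(0,d^2/16),$$

$$\tfrac12\mathrm{dist}(\mu,\Lambda)^2+\tfrac12\mathrm{dist}(\mu,\Lambda+d/2)^2=\mathrm{dist}(\mu,\Lambda'+d/4)^2+d^2/16.$$

The two new progressions again differ by half their spacing. Repeating this step encodes any progression of spacing $d\le1$ with $O(1+\log(1/d))$ states.

Assign the smallest primes to the variables, one each, and let $D$ be their product. An integer $x$ sets a variable to true when that variable's prime divides $x$. For a clause $c$, let $S_c=\{x/D:x\text{ satisfies }c\}$. Let $b_c$ be the product of the distinct primes in $c$, which is polynomially bounded. Then $S_c$ is a union of at most $b_c$ progressions of spacing $b_c/D$.

The start state picks a clause $c$ uniformly at random. The next state chooses one of the progressions of $S_c$, each encoded by its own set of states. This gives property 1.

If the formula is satisfiable, the sets $S_c$ have a common point. They have period $1$, so there is such a point $a\in[2,3]$, and $g(a)$ is achievable.

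Otherwise, for any $\mu$, a nearest point of $\mathbb Z/D$ is missing from some $S_c$. Then $\mathrm{dist}(\mu,S_c)\ge1/(2D)$. Property 3 follows with $\eta=1/(4kD^2)$, where $k$ is the number of clauses. ∎

**The process.** Let $p=\gamma/3$ and $X=4/p^3$. In the MDP of Lemma 12, multiply all transition probabilities to nonterminal states by $p$, and all rewards at depth $l$ by $2p^{-l-2}$. This scales the achievable utilities by $2/p^2$. Call its start state $q$, and add four states.

- The initial state $s_1$ is a checkpoint of player 1. It leads to $s_0$ with probability $p$.
- In $s_0$, action $A$ leads to $q$ and to $s_2$ with probability $p/2$ each. Action $B$ pays $(-1,1)/p$ and ends the play.
- The state $s_2$ is a checkpoint of player 2. It leads to $s_1$ and to $s_3$ with probability $p/2$ each.
- The state $s_3$ has two terminating actions, paying $(0,0)$ and $(-2X,2)$.

Form the game of Section B.1, and put

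$$Y=Hp^2/2,\qquad\delta=\eta/(4Y),\qquad\varepsilon=\delta/(8XY).$$

All these numbers have polynomial length. Since $R\ge4X$, we have $Y=Rp\ge144$.

**Satisfiable formulas.** Take $a$ from Lemma 12, and put $y=1-a$. Play $A$ with probability $1/a$. From $q$, achieve $(2/p^2)g(a)$. In $s_3$, play the second action with probability $(a-1)/2$, which yields $(Xy,-y)$.

The values $(0,y)$ at $s_1$ and $(2y/p^2,0)$ at $s_2$ solve the evaluation equations, because

$$\frac p2\big((0,y)+(Xy,-y)\big)=\Big(\frac{2y}{p^2},0\Big),\qquad\frac1a\big(g(a)+(y,0)\big)+\Big(1-\frac1a\Big)(-1,1)=(0,y).$$

So the strategy is valid, and there is an EFCE with $u_2=y\ge-2$.

**Unsatisfiable formulas.** Fix an $\varepsilon$-EFCE. Let $y$ now be the supremum of $w_1/X+w_2$ over continuations $w$ at $s_1$. It is finite. By Lemma 10, an onward utility at $s_2$ without quitting satisfies

$$w_1+Xw_2\le\tfrac p2Xy=2y/p^2,\qquad w_2\ge-\varepsilon.\tag{3}$$

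Quitting at $s_2$ gives $(-H,0)$.

We claim that $y\le-Y$. Suppose not, and let $\mu\ge1/X$. Write $(\mu,1)\cdot w=\mu(w_1+Xw_2)-(\mu X-1)w_2$. By (3) and $y>-Y$, every continuation at $s_2$ satisfies

$$\tfrac{p^2}2\,(\mu,1)\cdot w\le\mu y+\mu X\varepsilon.$$

Let $f(\mu)$ be the maximum of $(\mu,1)\cdot w$ in the unscaled MDP of Lemma 12. An onward utility $w$ at $s_1$ without quitting has $w_1\ge-\varepsilon$. Bounding the actions $B$ and $A$ separately gives

$$w_1/X+w_2\le(\mu,1)\cdot w+\mu\varepsilon\le\max\{1-\mu,\ f(\mu)+\mu y\}+2\mu X\varepsilon.\tag{4}$$

We choose $\mu\in[1/4,2Y]$ so that the maximum in (4) is at most $y-\delta$.

- If $y\ge3/4$, take $\mu=1/2$. Properties 1 and 3 give $f(1/2)\le f(1)\le0$. So the maximum is at most $y-1/4$.
- If $-Y<y<3/4$, take $\mu=1-y+\delta$. Then $1-\mu=y-\delta$, and property 3 gives
$$f(\mu)+\mu y\le y-\eta+\delta^2-\delta y\le y-\tfrac34\eta+\delta\le y-\delta.$$

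The right side of (4) is then at most $y-\delta+4XY\varepsilon=y-\delta/2$. Quitting at $s_1$ gives $w_1/X+w_2=-H<y$. This contradicts the definition of $y$ and proves the claim.

By the claim and (3), every continuation at $s_2$ has $w_1\le-H+X\varepsilon$. Seen from $s_1$, action $A$ therefore gives player 1 at most $6-Y+1\le-1$, and action $B$ gives at most $-1$. Since $\varepsilon<1$, Lemma 10 forces the equilibrium to quit at $s_1$. Hence $u_2=-H$.

Finally, divide all rewards and $\varepsilon$ by $H$. Since $H\ge12$, the two cases become those of the theorem. ∎
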